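\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\irr}{\operatorname{irr}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Alt}{\mathfrak{A}_{6}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\ol}{\overline}

\begin{document}

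\title{\textbf{Irrationality of abelian surfaces over number fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every complex abelian surface has a dominant rational map of degree at
most four to the plane. We prove that there is no uniform bound of this
kind over number fields: for each $n$, some abelian surface over some
number field has degree of irrationality greater than $n$. Over local
fields of characteristic zero we show instead that the degree of
irrationality is at most six. These results respond to a question of
Logan, V\'arilly-Alvarado and Zureick-Brown. The lower bound uses a Chern
class inequality on a Galois closure to reduce the problem to Hilbert
reciprocity in the Picard lattice of a Kummer surface.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about how far an abelian surface can be from a rational
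surface when all maps are required to be defined over the ground field.
The answer differs sharply from the one over $\CC$, and it is governed by
the Galois action on the points of order two. We begin by recalling the
question and what is known about it. We then describe the mechanism
behind the answer and state the results.

\subsection{The question}

The \emph{degree of irrationality} $\irr_{k}X$ of a surface $X$ over a
field $k$ is the least degree of a dominant rational map
$X\dashrightarrow\PP^{2}$ defined over $k$. It is at least the index of
$X$, so it can be large for a torsor under an abelian surface. An abelian
surface itself has a rational point, and this obstruction disappears. In
the final section of \cite{lvz}, Logan, V\'arilly-Alvarado and
Zureick-Brown note that the degree of irrationality is unbounded over
number fields and local fields if no rational point is required. They
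leave open the following.

\medskip\noindent
\textbf{Question.} \emph{Is $\irr_{k}A$ bounded for abelian surfaces $A$,
with their rational point, over number fields or over local fields?}

\subsubsection{Literature}

Over $\CC$ the problem is completely solved. Alzati and Pirola \cite{ap}
proved that $\irr_{\CC}A\ge3$. It was conjectured in \cite{bdelu} that
$\irr_{\CC}A$ is unbounded as the degree of the polarization grows. Chen
\cite{chen} disproved this by writing the very general Kummer surface as
a double plane, and Chen and Stapleton \cite{cs} deduced that
$\irr_{\CC}A\le4$ for every $A$. After work of Tokunaga--Yoshihara
\cite{ty}, Martin \cite{martin} and Moretti \cite{moretti}, the surfaces
with $\irr_{\CC}A=3$ were classified by Huang, Jiang and Yang \cite{hjy};
see also \cite{lee}. They are those with a polarization of type $(1,d)$,
where $d$ divides $6$.

Chen's linear system prescribes different multiplicities at different
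points of order two, so it need not descend to $k$. As far as we know,
no abelian surface over any field was known to have degree of
irrationality greater than $4$.

\subsection{The strategy}

Suppose that $A$ has geometric Picard number one and a polarization of
type $(1,d)$, and that the Galois group permutes the fifteen points of
order two transitively. Up to small index and a factor $2$, the invariant
part of the Picard lattice of the Kummer surface is then the ternary form
\begin{equation}\label{eq:ternary}
\Phi_{d}(x,\alpha)=2d\,x^{2}-\Nm(\alpha),\qquad
x\in\ZZ,\quad \alpha\in\ZZ\Big[\tfrac{1+\sqrt{-15}}{2}\Big].
\end{equation}
Let $d$ be divisible by high powers of all small odd primes. If $\Phi_{d}$
took a small positive value $m$, then $-m$ would be a local norm from
$\QQ(\sqrt{-15})$ at every odd prime. It is also a local norm at $2$,
which splits, and it is not one at infinity. This contradicts Hilbert
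reciprocity. So the Kummer surface has no polarization of small degree
over $k$.

The difficulty is that a rational map of small degree may be given by a
linear system of enormous degree with many base points, and it need not
factor through the Kummer surface. Most of the paper is spent on
extracting a divisor class of bounded square from an arbitrary map of
bounded degree.

\subsection{Our results}

\begin{thm}\label{thm:main}
For every $n$ there are a number field $k$ and an abelian surface $A$
over $k$ with $\irr_{k}A>n$. One can take $A$ to have geometric Picard
number one and to be isogenous over $k$ to the Jacobian of a curve of
genus two.
\end{thm}

The next theorem shows that such examples need both a transitive Galois
action and a polarization degree with many prime factors. It also settles
the question for local fields.

\begin{thm}\label{thm:upper}
Let $A$ be an abelian surface over a field $k$ of characteristic zero,
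with a polarization of type $(1,d)$ defined over $k$.
\begin{itemize}
\item[\textup{(a)}] If $3\nmid d$, then $\irr_{k}A\le4$.
\item[\textup{(b)}] If $m>0$ is prime to $d$ and $m\equiv11$ or
$14\pmod{15}$, then $\irr_{k}A\le4m$.
\item[\textup{(c)}] If $\Gal(\ol k/k)$ is not transitive on
$A[2]-\{0\}$, then $\irr_{k}A\le6$. This applies to every abelian surface
over a local field of characteristic zero.
\end{itemize}
\end{thm}

\subsubsection{In more detail}

Put $\Gamma=\Gal(\ol k/k)$. For a smooth projective surface $X$ over $k$
write $\ol X=X_{\ol k}$, and let $\Lambda(X)$ be the lattice of
$\Gamma$-invariant numerical divisor classes on $\ol X$. A dominant
rational map of surfaces $X\dashrightarrow S_{0}$ of degree at least two
is \emph{primitive} if there is no field strictly between $k(S_{0})$ and
$k(X)$. The geometric input to Theorem~\ref{thm:main} is the following.

\begin{thm}\label{thm:small}
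For every $n$ there is a constant $M(n)$ with the following property.
Let $k$ have characteristic zero, let $\ol X$ be a K3 or abelian surface,
and let $X\dashrightarrow S_{0}$ be primitive of degree $n$. If the
Galois closure of $\ol k(X)/\ol k(S_{0})$ has positive Kodaira dimension,
then there is a nonzero $h\in\Lambda(X)$ with $0\le h^{2}\le M(n)$.
\end{thm}

The proof applies the Hodge index theorem to the sheets of the cover.
Kulikov \cite{kulikov} used this device for generic covers of the plane,
and Huang, Jiang and Yang \cite{hjy}, building on \cite{martin}, used it
for triple covers by abelian surfaces. Here the degree and the
singularities of the branch curve are arbitrary.

\subsubsection{Organization}

Section~\ref{sec:branch} bounds the branch divisor of a primitive map in
terms of the canonical class of its target. Section~\ref{sec:small}
deduces Theorem~\ref{thm:small}. Section~\ref{sec:quotients} analyzes the
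maps whose Galois closure has Kodaira dimension zero.
Section~\ref{sec:reciprocity} contains the reciprocity argument and the
proof of Theorem~\ref{thm:main}. Section~\ref{sec:upper}, which is
independent of the others, proves Theorem~\ref{thm:upper}.

All fields have characteristic zero, and all surfaces are projective and
geometrically integral. The constants implied by $\ll$ and $O(\cdot)$
depend only on $n$.

\section{The branch divisor}\label{sec:branch}

In this section and the next, $\ol X$ is a K3 or abelian surface and
$X\dashrightarrow S_{0}$ is a primitive map of degree $n$ over $k$. We
choose a model of $S_{0}$ and estimate the branch divisor on it.

\subsection{Setup}\label{ssec:setup}

Let $u$ be a vector with $u^{2}=1$ in a real quadratic space of signature
$(1,r)$. The formula
\[
\|x\|_{u}^{2}=2(x\cdot u)^{2}-x^{2}
\]
defines a Euclidean norm, and $|x\cdot y|\le\|x\|_{u}\|y\|_{u}$. On normal
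surfaces we use Mumford's intersection theory \cite{mumford}. The Hodge
index theorem holds for it, since it is defined by pullback to a
resolution.

Let $\Omega$ be the Galois closure of $\ol k(X)/\ol k(S_{0})$. It is also
Galois over $k(S_{0})$. Put
\[
\hG=\Gal(\Omega/k(S_{0})),\qquad \hG_{1}=\Gal(\Omega/k(X)),
\]
and let $G\subset\hG$ and $G_{1}\subset\hG_{1}$ be the subgroups fixing
$\ol k$. Thus $\hG/G=\hG_{1}/G_{1}=\Gamma$. The group $\hG$ permutes the
$n$ embeddings of $k(X)$ in $\Omega$ over $k(S_{0})$ primitively, and $G$
permutes them faithfully and transitively.

The fibers of our map define a generically injective rational map
$S_{0}\dashrightarrow\Sym^{n}X$. Let $S$ be the minimal resolution of the
normalization of the closure of its image, and let $Y$ be the
normalization of $S$ in $k(X)$. The incidence variety in $S\times X$ is
finite over $S$, and $Y$ is the normalization of one of its components.
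So there are morphisms
\[
X\xleftarrow{\ \pi\ }Y\xrightarrow{\ f\ }S,
\]
with $\pi$ birational and $f$ finite and flat of degree $n$.

Fix $H\in\Lambda(X)_{\RR}$ with $H^{2}=1$ and with positive degree on
every curve. Set
\[
N=f_{*}\pi^{*}H,\qquad K=K_{S},\qquad R=K_{Y}-f^{*}K,\qquad B=f_{*}R.
\]
The class $N$ is the pullback of the class induced by $H$ on $\Sym^{n}X$.
It is therefore nef and big, and its formation commutes with pullback to
higher models of $S$. Since the resolution is minimal, $N\cdot e>0$ for
every $(-1)$-curve $e\subset\ol S$.

The ramification divisor $R$ is effective. Since $K_{X}=0$, the class
$K_{Y}$ is supported on curves contracted by $\pi$. Hence
\begin{equation}\label{eq:basic}
K_{Y}^{2}\le0,\qquad f_{*}K_{Y}=nK+B,\qquad
R\cdot\pi^{*}H=-K\cdot N\ge0 .
\end{equation}

\begin{prop}\label{prop:branch}
Put $u=N/\sqrt{N^{2}}$. Then $\|B\|_{u}\ll1+\|K\|_{u}$.
\end{prop}

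The proof occupies the rest of the section.

\subsection{A Chern class inequality}

Let $q:Z\to\ol S$ be the normalization in $\Omega$, and let
$p_{1},\dots,p_{n}:Z\to\ol Y$ be the maps given by the $n$ embeddings. In
this section we divide the intersection form of $Z$ by $|G|$ and identify
classes on $\ol S$ with their pullbacks to $Z$. With these conventions
\[
\sum_{i}p_{i}^{*}x=f_{*}x,\qquad
\sum_{i}p_{i}^{*}x\cdot p_{i}^{*}y=x\cdot y
\]
for classes $x,y$ on $\ol Y$.

Put $\mathcal{E}=f_{*}\OO_{\ol Y}$. Let $\xi$ be the generic point of a
curve in $Z$. The local ring of $\ol S$ at $q(\xi)$ is a discrete
valuation ring with residue characteristic zero, so
$\mathcal{E}_{q(\xi)}$ is generated over it by a single element $t$.
Writing $t_{i}=p_{i}^{*}t$, we have
\begin{equation}\label{eq:local}
(q^{*}\mathcal{E})_{\xi}=\OO_{Z,\xi}[t]\Big/\prod_{i}(t-t_{i}).
\end{equation}
For $i\ne j$ let $C_{ij}=C_{ji}$ be the effective Weil divisor on $Z$
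whose multiplicity at each $\xi$ is the valuation of $t_{i}-t_{j}$. This
does not depend on the choice of $t$. The different is generated by the
derivative of the minimal polynomial of $t$, so
\begin{equation}\label{eq:rows}
p_{i}^{*}R=\sum_{j\ne i}C_{ij},\qquad B=\sum_{i\ne j}C_{ij}.
\end{equation}
Sums over $i\ne j$ always run over ordered pairs.

\begin{lem}\label{lem:chern}
We have $\sum_{i\ne j}C_{ij}^{2}\ge K\cdot B+2nK^{2}-24n$.
\end{lem}

\begin{proof}
Pull $\mathcal{E}$ back to a resolution $\widetilde Z$ of $Z$. Each
$p_{i}$ gives a homomorphism from this bundle to $\OO_{\widetilde Z}$. Let
$\mathcal{F}_{i}$ be the common kernel of the first $i$ of them. Then
$\mathcal{F}_{n}=0$, and $\mathcal{F}_{i-1}/\mathcal{F}_{i}$ is a nonzero
ideal sheaf. Write it as $\OO(-\widetilde a_{i})\otimes\mathcal{J}_{i}$,
with $\mathcal{J}_{i}$ of finite colength.

By \eqref{eq:local}, this ideal is generated at $\xi$ by
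$\prod_{j<i}(t_{i}-t_{j})$. So $\widetilde a_{i}$ is the pullback of
$a_{i}=\sum_{j<i}C_{ij}$ plus an exceptional divisor, and
$\widetilde a_{i}^{\,2}\le a_{i}^{2}$. The colengths contribute negatively
to $\ch_{2}$. Therefore
\[
2\ch_{2}(\mathcal{E})\le\sum_{i}\Big(\sum_{j<i}C_{ij}\Big)^{2}.
\]
This holds for every ordering of the sheets, and we average over all
orderings. For distinct $i,j,l$, the index $j$ precedes $i$ with
probability $1/2$, and both $j$ and $l$ precede $i$ with probability
$1/3$. Using \eqref{eq:rows} we get
\begin{equation}\label{eq:average}
2\ch_{2}(\mathcal{E})\le\frac16\sum_{i\ne j}C_{ij}^{2}+\frac13R^{2}.
\end{equation}

We have $c_{1}(\mathcal{E})=-B/2$. Also $\chi(\OO_{S})\le2$, because
$p_{g}(S)\le1$, and $\chi(\OO_{Y})\ge\chi(\OO_{X})\ge0$, by the Leray
spectral sequence of a resolution of $Y$. Riemann--Roch gives
\[
\ch_{2}(\mathcal{E})=\chi(\OO_{Y})-n\chi(\OO_{S})-\tfrac14K\cdot B
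\ge-2n-\tfrac14K\cdot B.
\]
By \eqref{eq:basic},
$R^{2}=K_{Y}^{2}-nK^{2}-2K\cdot B\le-nK^{2}-2K\cdot B$. Substituting both
estimates in \eqref{eq:average} proves the lemma.
\end{proof}

\subsection{The Hodge index estimate}

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
Write $\|\cdot\|=\|\cdot\|_{u}$. The classes
$h_{i}=n\,p_{i}^{*}\pi^{*}H/\sqrt{N^{2}}$ are nef and sum to $nu$. The
group $\hG$ acts by isometries, fixes $u$ and permutes the $h_{i}$. Hence
\[
h_{i}=u+v_{i},\qquad v_{i}\perp u,\qquad\sum_{i}v_{i}=0,\qquad
\|v_{i}\|=r\le1,
\]
with $r$ independent of $i$.

Fix $i\ne j$. The translates of $\{i,j\}$ under $\hG$ are the edges of a
graph on $\{1,\dots,n\}$, which is connected by primitivity. So
$\|v_{i}-v_{l}\|\le n\|v_{i}-v_{j}\|$ for all $l$. Since
$\sum_{l}\|v_{i}-v_{l}\|^{2}=2nr^{2}$, we obtain
$\|v_{i}-v_{j}\|^{2}\ge2r^{2}/n^{2}$. By the parallelogram law,
\begin{equation}\label{eq:gap}
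\Big\|\frac{v_{i}+v_{j}}{2}\Big\|\le\gamma,\qquad
\text{where }\ \gamma=\sqrt{1-\frac1{2n^{2}}}<1 .
\end{equation}

Put $\theta=-nK\cdot u$. By \eqref{eq:basic} and \eqref{eq:rows}, the
nonnegative numbers $C_{ij}\cdot h_{i}$ have sum $\theta$. In particular
$C_{ij}\cdot(h_{i}+h_{j})/2\le\theta$. Write $C_{ij}=bu+w$ with $b\ge0$
and $w\perp u$. Then \eqref{eq:gap} gives $b\le\theta+\gamma\|w\|$. So for
some $\delta>0$ depending only on $n$,
\[
b^{2}\le(1-\delta)\|w\|^{2}+O(\theta^{2}).
\]
As $C_{ij}^{2}=b^{2}-\|w\|^{2}$ and $\|C_{ij}\|^{2}=b^{2}+\|w\|^{2}$, it
follows that
\[
\|C_{ij}\|^{2}\le-\frac2\delta\,C_{ij}^{2}+O(\theta^{2}).
\]
Sum over $i\ne j$, and use Lemma~\ref{lem:chern} and $\theta\le n\|K\|$.
The result is
\[
\|B\|^{2}\le n^{2}\sum_{i\ne j}\|C_{ij}\|^{2}
\ll1+\|K\|\,\|B\|+\|K\|^{2},
\]
which implies the proposition.
\end{proof}

\section{Classes of small square}\label{sec:small}

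We now prove Theorem~\ref{thm:small}. There is nothing to prove if
$\Lambda(X)$ has a nonzero isotropic vector, so in this section we assume
that $\Lambda(X)$ is anisotropic. The plan is to compare several nef
classes on models of $S_{0}$, as in the Noether--Fano method.

\subsection{The choice of polarization}

\begin{lem}\label{lem:H}
There is an absolute constant $c>0$ with the following property. For
every nonzero nef $D\in\Lambda(X)$ there is an $H\in\Lambda(X)_{\RR}$ with
\[
H^{2}=1,\qquad H\cdot D\le c^{-1}\sqrt{D^{2}},\qquad
H\cdot C\ge c\ \text{ for every curve }C\subset\ol X.
\]
\end{lem}

\begin{proof}
Put $v=D/\sqrt{D^{2}}$ and $\|\cdot\|=\|\cdot\|_{v}$. The image $\Xi$ of
$\Gamma$ in $GL(\NS(\ol X))$ is a finite group preserving this norm. By
Minkowski's theorem its order is at most an absolute constant $w$. For
$x\in\NS(\ol X)$ put $x^{+}=\sum_{g\in\Xi}gx\in\Lambda(X)$.

If $\ol X$ is abelian, every curve $C$ is nef. Then $(C^{+})^{2}\ge1$ by
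anisotropy, so $v\cdot C\ge1/w$, and we take $H=v$.

Let $X$ be a K3 surface. Every nonzero $y\in\Lambda(X)$ has
$\|y\|^{2}\ge|y^{2}|\ge1$. Since the rank is at most $20$, the set
$\mathcal{Y}=\{y\in\Lambda(X):0<\|y\|\le2w\}$ has bounded cardinality. A
bounded number of sufficiently thin slabs cannot cover a ball of radius
$1/4$. So there are an absolute $c_{1}>0$ and an
$H_{1}\in\Lambda(X)_{\RR}$ with $\|H_{1}-v\|\le1/4$ and
$|H_{1}\cdot y|\ge c_{1}$ for all $y\in\mathcal{Y}$. Note that
$1/2\le H_{1}^{2}\le2$.

Let $x\in\NS(\ol X)$ be nonzero with $x^{2}\ge-2$. If $|v\cdot x|\ge1$,
then $\|x\|\le2|v\cdot x|$, and so $|H_{1}\cdot x|\ge1/2$. Otherwise
$\|x\|\le2$. One of $\pm x$ is effective by Riemann--Roch, so
$x^{+}\ne0$. Thus $x^{+}\in\mathcal{Y}$ and $|H_{1}\cdot x|\ge c_{1}/w$.

The resulting lower bound for $|H_{1}\cdot x|$ holds for all Weyl group
translates of $H_{1}$. Exactly one translate $H_{2}$ is nef
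\cite[Ch.~8, \S2]{huy}, and by uniqueness it is $\Gamma$-invariant. The
difference $H_{1}-H_{2}$ is a nonnegative combination of $(-2)$-curves,
so $H_{2}\cdot v\le H_{1}\cdot v\le5/4$. Take
$H=H_{2}/\sqrt{H_{2}^{2}}$.
\end{proof}

\subsection{The canonical class of the target}

Let $H$ be a class as in Lemma~\ref{lem:H}, and use it in the
construction of section~\ref{ssec:setup}. Define
\[
a=\min\{t\ge0:\ K+tN\text{ is pseudoeffective}\}.
\]

\begin{lem}\label{lem:a}
We have $\|K\|_{u}^{2}\le9aN^{2}/c$. If $a>0$, there is a nef class
$L_{0}\in\Lambda(S)$ with $K\cdot L_{0}<0$ and $N\cdot L_{0}\le18/a$.
\end{lem}

\begin{proof}
Every $K$-negative extremal ray of $\ol S$ is spanned by a curve $e$ with
$K\cdot e\ge-3$. If $N\cdot e=0$, then $e^{2}<0$ and $e$ is a
$(-1)$-curve, which is impossible. So $N\cdot e=H\cdot\pi_{*}f^{*}e\ge c$.
By the cone theorem $K+(3/c)N$ is nef. Hence $a\le3/c$ and
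\[
(K+aN)\cdot\big(K+(3/c)N\big)\ge0,\qquad (K+aN)\cdot N\ge0 .
\]
Since $K\cdot N\le0$, the first inequality gives $-K^{2}\le3aN^{2}/c$. The
second gives $(K\cdot u)^{2}\le a^{2}N^{2}\le3aN^{2}/c$. This proves the
first assertion.

If $a>0$, then $K+(a/2)N$ is not pseudoeffective. Contract successively,
over $k$, extremal rays on which this class is negative
\cite[Ch.~2]{mori}. The pushforwards of $N$ are nef, so these rays are
$K$-negative and the surfaces remain smooth. The process ends with a del
Pezzo surface $S'$ of Picard number one over $k$, or with a conic bundle.
Let $L_{0}$ be the pullback of $-K_{S'}$ in the first case, and of the
class of a geometric fiber in the second. Then $0<-K\cdot L_{0}\le9$ and
$(K+(a/2)N)\cdot L_{0}<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

Let $S'$ be any smooth model of $S_{0}$ over $k$, and let
$L\in\Lambda(S')$ be nef and nonzero. Choose a smooth model $Y'$ of $X$
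with morphisms $\pi':Y'\to X$ and $f':Y'\to S'$, and put
\[
D(L)=\pi'_{*}f'^{*}L\in\Lambda(X).
\]
This class is nef. It does not depend on $Y'$, and it does not change
when $L$ is pulled back to a higher model.

Factor $\pi'$ into blow-ups over $\ol k$, and let $E_{s}$ be the total
transforms of the exceptional curves. Then $K_{Y'}=\sum E_{s}$ and
$f'^{*}L=\pi'^{*}D(L)-\sum m_{s}E_{s}$, with
$m_{s}=f'^{*}L\cdot E_{s}\ge0$. So $D(L)\ne0$, and
\begin{equation}\label{eq:D}
D(L)^{2}=nL^{2}+\sum m_{s}^{2}\le nL^{2}+(K_{Y'}\cdot f'^{*}L)^{2}.
\end{equation}

Let $Z_{\min}$ be the minimal model of $\Omega$. The group $\hG$ acts on
it. Suppose first that it has Kodaira dimension one. Its elliptic
fibration is equivariant, so it descends to a fibration of some model
$Y'$ of $X$, with $\Gamma$-invariant fiber class $F$. The general fiber
has genus one, since $X$ is not ruled. Then $K_{Y'}\cdot F=0$, so
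$F\cdot E_{s}=0$ for all $s$, and $\pi'_{*}F$ is a nonzero isotropic
vector. We have excluded this. Thus $Z_{\min}$ is of general type.

Call a nef class $L\in\Lambda(S')$ \emph{admissible} if $L^{2}>0$ or
$K_{S'}\cdot L<0$. Among all admissible classes on all smooth models,
choose $L_{*}$ minimizing the positive integer $D(L_{*})^{2}$. Put
$\mu=\sqrt{D(L_{*})^{2}}$. It suffices to show that $\mu\ll1$.

Apply Lemma~\ref{lem:H} to $D(L_{*})$, and use the resulting $H$ to define
$N$, $u$ and $a$. Put $\nu=aN^{2}$. By Proposition~\ref{prop:branch} and
Lemma~\ref{lem:a},
\[
\|K\|_{u}+\|B\|_{u}\ll\sqrt{1+\nu}.
\]
If $L$ is admissible on $S$ itself, then
$K_{Y'}\cdot f'^{*}L=(nK+B)\cdot L$. Moreover $L^{2}\le(L\cdot u)^{2}$ and
$\|L\|_{u}^{2}\le2(L\cdot u)^{2}$. So \eqref{eq:D} and the minimality of
$\mu$ give
\begin{equation}\label{eq:test}
\mu\ll\sqrt{1+\nu}\;(L\cdot u).
\end{equation}
We apply this to two classes.

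Let $\widetilde Z$ be a smooth surface dominating $Z$ and $Z_{\min}$. Pull
$K_{Z_{\min}}$ back to $\widetilde Z$ and push it forward to $\ol S$. The
result is a nef and big class $P\in\Lambda(S)$. The pullback of
$K_{Z_{\min}}$ is $K_{\widetilde Z}$ minus an effective divisor. The
pushforward of $K_{\widetilde Z}$ is $|G|(K+\Delta)$, where $\Delta$ is
supported on $B$ and has coefficients in $[0,1)$. Hence
\[
P\cdot u\le n!\,(K+B)\cdot u\ll\sqrt{1+\nu},
\]
and \eqref{eq:test} yields $\mu\ll1+\nu$.

We may therefore assume that $\nu\ge1$, and then $\mu\ll\nu$. Now $a>0$,
so we can apply \eqref{eq:test} to the class $L_{0}$ of
Lemma~\ref{lem:a}. We find $\mu^{2}\ll\nu/(a^{2}N^{2})=1/a$. Altogether
\begin{equation}\label{eq:lower}
\mu^{2}\ll1/a,\qquad\mu^{3}\ll\nu/a=N^{2}.
\end{equation}

Finally, pass to a model $S'$ which dominates $S$ and carries $L_{*}$. By
the choice of $H$,
\[
N\cdot L_{*}=H\cdot D(L_{*})\le\mu/c.
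\]
If $L_{*}^{2}>0$, the Hodge index theorem gives $N^{2}\le\mu^{2}/c^{2}$. If
$K_{S'}\cdot L_{*}<0$, then $aN\cdot L_{*}\ge1$, because $K_{S'}+aN$ is
pseudoeffective. So in this case $1/a\le\mu/c$. In both cases
\eqref{eq:lower} shows that $\mu\ll1$. \qed

\section{Quotients of Kummer surfaces}\label{sec:quotients}

Theorem~\ref{thm:small} says nothing when the Galois closure has Kodaira
dimension zero. In this section we isolate a class of surfaces which is
preserved by such maps, apart from one harmless exception. Here and in
the next section $k$ is a subfield of $\CC$, and $T(X)$ is the
transcendental lattice of $X_{\CC}$.

\subsection{A class of surfaces}

\begin{defi}
A surface $X$ over $k$ belongs to the class $\cC$ if it is of one of the
following two kinds.
\begin{itemize}
\item[(A)] $X$ is an abelian surface, $\ol X$ has Picard number $1$, and
the image of $\Gamma$ in $GL(X[2])$ is isomorphic to the alternating
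group $\Alt$.
\item[(K)] $X$ is a K3 surface, $\ol X$ has Picard number $17$, and
$\ol X$ contains a $\Gamma$-stable set $\Sigma$ of disjoint
$(-2)$-curves. The action of $\Gamma$ on
$\Sigma^{\perp}\subset\NS(\ol X)$ is trivial. The permutation group $\Xi$
induced on $\Sigma$ is either $\Alt$ with one orbit of length $15$, or
$\Alt$ with two orbits of lengths $6$ and $10$, or the affine group
$\FF_{2}^{4}\rtimes\Alt$ on $16$ points.
\end{itemize}
\end{defi}

In both cases $T(X)$ has rank $5$. In case (K), $\Xi$ is also the image of
$\Gamma$ in $GL(\NS(\ol X))$. We will use the following facts about these
groups.
\begin{itemize}
\item[(G1)] The proper subgroups of $\Alt$ of index at most $16$ have
index $6$, $10$ or $15$, and they are maximal. The permutation
representations of degree $10$ and $15$ contain the irreducible
representation of dimension $9$.
\item[(G2)] An element of order $5$ in $GL_{4}(\FF_{2})$ acts irreducibly.
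By (G1), every $\Alt\subset GL_{4}(\FF_{2})$ is therefore transitive on
the nonzero vectors.
\item[(G3)] The group $\FF_{2}^{4}\rtimes\Alt$ is doubly transitive, and
its only simple quotient is $\Alt$. It does not embed in
$GL_{4}(\FF_{2})$, since its order is divisible by $2^{7}$.
\end{itemize}
In case (K) it follows that $\NS(\ol X)_{\CC}$ contains an irreducible
representation $W$ of $\Xi$, of dimension $9$ if $\Xi=\Alt$ and of
dimension $15$ otherwise.

\begin{prop}\label{prop:closed}
There is an absolute constant $M_{0}$ with the following property. Let
$X\in\cC$, and let $X\dashrightarrow S_{0}$ be a primitive map whose
Galois closure $\Omega$ has Kodaira dimension zero. Then either $S_{0}$ is
birational over $k$ to a surface in $\cC$, or there is an
$h\in\Lambda(X)$ with $0<h^{2}\le M_{0}$.
\end{prop}

For the proof we keep the groups of section~\ref{ssec:setup}, but we now
write $Z$ for the minimal model of $\Omega$. It has a nonzero holomorphic
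$2$-form, so it is a K3 or abelian surface, and $\hG$ acts on it
semilinearly. The Hodge structure $T(Z)_{\QQ}\cong T(X)_{\QQ}$ is
irreducible of rank $5$. On it, an element of $G$ has a cyclotomic minimal
polynomial of degree dividing $5$, and so acts by $\pm1$. We distinguish
three cases.

\subsection{Abelian Galois closures}

Suppose $Z$ is abelian. An element of $G$ fixes $\NS(Z)\cong\ZZ$ and has
determinant $1$ on $H^{2}=\wedge^{2}H^{1}$. So it acts trivially on
$H^{2}$, and has the form $z\mapsto\pm z+t$. Let $G^{+}\subset G$ and
$G_{1}^{+}\subset G_{1}$ be the subgroups of translations. Let $V$ and
$V'$ be the groups of translations of order at most two of $Z/G_{1}^{+}$
and of $Z/G^{+}$. The group $\hG_{1}$ acts on both through $\Gamma$.

We claim that the image of $\Gamma$ in $GL(V)$ is $\Alt$. If
$G_{1}=G_{1}^{+}$, then $X$ is of kind (A) and $V=X[2]$. Otherwise $\ol X$
is the Kummer surface of $Z/G_{1}^{+}$. Its sixteen exceptional curves
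form an affine space over $V$. Together with an invariant ample class
they span $\NS(\ol X)_{\QQ}$, so $\Xi$ acts faithfully on this affine
space. The linear part is the quotient of $\Xi$ by a normal $2$-subgroup,
and by (G3) it is $\Alt$.

By (G2), $V$ is irreducible. So the $2$-primary part of the kernel of the
isogeny $Z/G_{1}^{+}\to Z/G^{+}$ is the full group of $2^{j}$-torsion
points for some $j\ge0$. Hence $V'\cong V$ as $\Gamma$-modules.

Let $X'$ be the minimal model of $S_{0}$. If $G=G^{+}$, then $X$ is
abelian and $\ol{X'}=Z/G$. The image of the origin is a rational point of
$X'$, and $X'$ is of kind (A).

If $G\ne G^{+}$, then $\ol{X'}$ is the Kummer surface of $Z/G^{+}$. The
group $\Gamma$ acts on its sixteen curves through an affine group with
linear part $\Alt$. The translation subgroup is $V'$ or $0$. In the first
case the group is $\FF_{2}^{4}\rtimes\Alt$. In the second it is $\Alt$.
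An element of order $5$ has exactly one fixed point, so by (G1) the orbit
lengths are then $1+15$ or $6+10$. After discarding a fixed curve if
there is one, we see that $X'$ is of kind (K).

\subsection{Nonsymplectic quotients}

Suppose $Z$ is a K3 surface. Then $X$ is of kind (K). Let $G_{0}\subset G$
be the subgroup of symplectic automorphisms. It is normal in $\hG$ and
contains $G_{1}$. By primitivity $G_{0}\hG_{1}$ equals $\hG_{1}$ or $\hG$,
so $G_{0}$ equals $G_{1}$ or $G$.

Assume that $G_{0}=G_{1}$. Then $G_{1}$ is normal in $G$, hence trivial.
So $Z=\ol X$, and $G$ is generated by an involution which is defined over
$k$ and acts by $-1$ on $T(X)$. Its invariant lattice in
$H^{2}(X_{\CC},\ZZ)$ is a $\Gamma$-stable sublattice of $\NS(\ol X)$. This
sublattice contains an ample class and has determinant dividing $2^{22}$.

If a group of order $w$ acts on a lattice of determinant $\delta$,
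averaging shows that the discriminant group of the invariant sublattice
is killed by $w\delta$. Thus $\Lambda(X)$ has a sublattice of bounded rank
and bounded determinant which contains a vector of positive square. There
are finitely many such lattices up to isometry. This gives the second
alternative of the proposition.

\subsection{Symplectic quotients}

It remains to treat a nontrivial symplectic group $G$ on a K3 surface
$Z$. Let $\varepsilon(g)$ be the trace of $g\in G$ on $H^{*}(Z,\QQ)$, so
that $\varepsilon(1)=24$. For $g\ne1$ it is the number of fixed points of
$g$. This number is $8$ for an involution and at most $6$ otherwise
\cite{nikulin,mukai}. Since $G$ fixes $H^{0}$, $H^{4}$ and $T(Z)$,
\begin{equation}\label{eq:mukai}
7+\operatorname{rank}\NS(Z)^{G}
=8+\frac1{|G|}\Big(16-\sum_{g\ne1}\big(8-\varepsilon(g)\big)\Big).
\end{equation}
The left hand side is at least $8$. Consequently
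\begin{equation}\label{eq:budget}
\sum_{g\ne1}\big(8-\varepsilon(g)\big)\le16,\qquad
\operatorname{rank}\NS(Z)^{G}\le9 .
\end{equation}

\begin{lem}\label{lem:centralizer}
The image of $\hG_{1}$ in $\Aut(G)$ has $\Alt$ as a quotient.
\end{lem}

\begin{proof}
Let $\widehat C$ be the centralizer of $G$ in $\hG_{1}$. It is a normal
subgroup, and $\Alt$ is the only simple quotient of $\Xi$. So it is enough
to show that $\widehat C$ does not surject onto $\Xi$. Suppose it does.
Let $\Sigma_{1}$ be the set of exceptional curves of $\ol X\to Z/G_{1}$.
Then $W$ is an irreducible $\widehat C$-submodule of
\[
\NS(\ol X)_{\CC}=\NS(Z)_{\CC}^{G_{1}}\oplus\CC[\Sigma_{1}].
\]

Suppose $W$ occurs in $\NS(Z)_{\CC}$. Then it occurs in the multiplicity
space $M_{\chi}$ of some irreducible character $\chi$ of $G$. The
character is not trivial, since $M_{1}$ has dimension at most $9$ and
contains an invariant ample class. If $\chi$ is not quadratic, then
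$\chi$ and $\ol\chi$ occupy at least $2\dim M_{\chi}$ of the at most $16$
remaining dimensions, so $\dim M_{\chi}\le8$. If $\chi$ is quadratic, then
\[
\dim M_{\chi}=\frac1{|G|}\sum_{g}\big(\varepsilon(g)-8\big)\chi(g).
\]
This equals $8$ when $|G|=2$, and otherwise it is at most $32/|G|\le8$ by
\eqref{eq:budget}. In each case we contradict $\dim W\ge9$.

So $W$ occurs in the permutation representation of an orbit
$O\subset\Sigma_{1}$, with $\dim W<|O|\le16$. The action on $O$ is
primitive: this follows from (G1) if $\Xi=\Alt$, and otherwise the action
is doubly transitive. Hence the map from $O$ to the set of singular
points of $Z/G_{1}$ is constant or injective. It is not constant, because
the orbits of the automorphism group of a connected Dynkin diagram have
at most three vertices.

It is not injective either. A singular point is the image of a fixed
point of some $g\ne1$ in $G_{1}$, and $\widehat C$ permutes the at most
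eight fixed points of $g$. This contradiction proves the lemma.
\end{proof}

\begin{lem}
The group $G$ is isomorphic to $\FF_{2}^{4}$.
\end{lem}

\begin{proof}
By \eqref{eq:budget}, at most eight elements of $G$ have order greater
than two. Suppose there are some, and let $G'$ be the subgroup they
generate. If $t\notin G'$, then $t$ and all elements of $tG'$ are
involutions, so conjugation by $t$ inverts $G'$. A product of two such
elements centralizes $G'$, so it cannot invert $G'$, and it lies in $G'$.
Thus $[G:G']\le2$.

The group $\Aut(G)$ permutes the at most four pairs $\{g,g^{-1}\}$ of
generators of $G'$, so its image in $\Aut(G')$ is solvable. The kernel
acts trivially on $G'$ and on $G/G'$, so it is abelian. Hence $\Aut(G)$ is
solvable, contrary to Lemma~\ref{lem:centralizer}.

So $G$ is an elementary abelian $2$-group. Its order divides $16$ by
\eqref{eq:mukai}. It equals $16$ because $5$ divides $|\Aut(G)|$.
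\end{proof}

We can now finish the proof of Proposition~\ref{prop:closed}. By
Lemma~\ref{lem:centralizer} and (G2), $\hG_{1}$ acts irreducibly on $G$.
So $G_{1}=1$ and $Z=\ol X$. The group $G$ acts faithfully on
$\NS(\ol X)$, so $\Gamma$ acts on $G$ through $\Xi$. By (G2) and (G3) it
acts through $\Alt$, transitively on the fifteen involutions.

The stabilizer in $G$ of a point embeds in $SL_{2}(\CC)$, so it has order
at most two. Hence the eight fixed points of each involution form one
$G$-orbit. Thus $\ol X/G$ has fifteen nodes, permuted by $\Gamma$ as the
involutions are. On the minimal resolution, the orthogonal complement of
the fifteen exceptional curves is rationally $\NS(\ol X)^{G}_{\QQ}$. This
space has dimension two, so the perfect group $\Xi$ acts trivially on it.
The resolution is therefore of kind (K). \qed

\section{The reciprocity obstruction}\label{sec:reciprocity}

We now choose the polarization degree so that no surface in $\cC$ which
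can occur has an invariant class of small square. We then construct the
abelian surface and prove the main theorem.

\subsection{The choice of degree}

\begin{prop}\label{prop:nosmall}
For all positive integers $n$ and $M$ there is an odd integer $d$ with the
following property. Let $A$ be a complex abelian surface whose
N\'eron--Severi group is generated by a class of square $2d$. Let
$X\in\cC$, and suppose there is a dominant rational map
$A\dashrightarrow X_{\CC}$ of degree $m\le n$. Then no nonzero
$h\in\Lambda(X)$ satisfies $0\le h^{2}\le M$.
\end{prop}

\begin{proof}
Put $b=60\cdot2^{14}n^{5}M$, and let $e$ be the odd part of $b!$. Choose a
prime $\ell>b$ with $\ell\equiv7\pmod{15}$, so that $-15$ is not a square
modulo $\ell$. We take $d=\ell e^{2}$.

Write $U$ for the hyperbolic plane. Then $T(A)=U^{2}\oplus\ZZ t_{A}$, with
$t_{A}^{2}=-2d$. Pushforward and pullback through a resolution of the
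rational map give homomorphisms $\varphi:T(A)\to T(X)$ and
$\psi:T(X)\to T(A)$. They are isomorphisms over $\QQ$, both composites are
multiplication by $m$, and $\varphi$ multiplies the intersection form by
$m$. Put $t=\varphi(t_{A})$, so that $t^{2}=-2md$. Since $\psi(t)=mt_{A}$,
we have $t=rt_{0}$, with $t_{0}$ primitive and $r$ dividing $m$.

Suppose $X$ is abelian. The index of $\varphi(T(A))$ in $T(X)$ is prime to
$\ell$, so $\ell$ divides $\det T(X)$. Up to sign this determinant is the
square of the generator of $\NS(\ol X)$. Since $\ell>M$, we are done.

Suppose $X$ is of kind (K). Let $\Pi\subset\NS(\ol X)$ be spanned by the
differences of curves lying in the same orbit of $\Sigma$. If $\Sigma$ is
a single orbit of length $16$, use only fifteen of its curves. Then $\Pi$
is orthogonal to $\Lambda(X)$. It is isometric to $A_{14}(-2)$ or to
$(A_{5}\oplus A_{9})(-2)$, so $|\det\Pi|\le60\cdot2^{14}$.

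Let $Q$ be the orthogonal complement of $\varphi(U^{2})\oplus\Pi$ in
$H^{2}(X_{\CC},\ZZ)$. It has signature $(1,3)$ and contains $t$ and
$\Lambda(X)$. The cohomology of any Kummer surface shows that the K3
lattice is rationally isometric to $U^{3}\oplus\langle-2\rangle^{16}$.
The orthogonal complement of $\Pi$ in $\langle-2\rangle^{16}$ is
\[
\beta=\langle-2,-30\rangle\qquad\text{or}\qquad
\beta=\langle-12,-20\rangle .
\]
By Witt cancellation,
\begin{equation}\label{eq:Q}
Q_{\QQ}\cong(U\oplus\beta)_{\QQ}.
\end{equation}
In both cases $\det\beta$ is $15$ times a square. So $\beta$ is hyperbolic
over $\QQ_{2}$, and it is unimodular and anisotropic over $\ZZ_{\ell}$.

The orthogonal complement of $t$ in $Q_{\QQ}$ is
$\langle2md\rangle\oplus\beta$. The nonzero values of $\beta$ over
$\QQ_{\ell}$ have even valuation, while $v_{\ell}(2md)=1$. So this
complement is anisotropic, and $\Lambda(X)$ has no nonzero isotropic
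vector.

Now suppose $h\in\Lambda(X)$ has $0<h^{2}\le M$. Let $\Theta$ be the
orthogonal complement of $h$ in $Q$. It is a negative definite lattice of
rank three containing $t_{0}$. Since the K3 lattice is unimodular,
$\delta=|\det\Theta|$ divides $m^{4}\,|\det\Pi|\,h^{2}$. Hence
$m\delta\le b$.

By \eqref{eq:Q}, $Q\otimes\QQ_{2}$ contains a totally isotropic plane, so
$\Theta$ is isotropic over $\QQ_{2}$. It is anisotropic over $\RR$. By
Hilbert reciprocity a ternary form is anisotropic at an even number of
places. So $\Theta$ is anisotropic over $\QQ_{p}$ for some odd prime $p$,
and $p$ must divide $\delta$.

Diagonalize $\Theta\otimes\ZZ_{p}$ as $\sum a_{i}x_{i}^{2}$. For every
nonzero vector, the valuation of this sum is the least valuation of its
terms; otherwise Hensel's lemma would produce an isotropic vector. Since
$t_{0}$ is primitive, we get $v_{p}(t_{0}^{2})\le v_{p}(\delta)$. But
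$t_{0}^{2}=-2md/r^{2}$ with $r\mid m$. Therefore
$v_{p}(d)\le v_{p}(m\delta)$. On the other hand $m\delta$ divides $b!$, so
$v_{p}(d)\ge2v_{p}(m\delta)>0$. This is a contradiction.
\end{proof}

\subsection{The construction}

\begin{lem}\label{lem:exist}
For every odd $d$ there are a number field $k$ and a surface $A$ over $k$
of kind \textup{(A)} such that $\NS(\ol A)$ is generated by a class of
square $2d$. It can be chosen isogenous over $k$ to a Jacobian.
\end{lem}

\begin{proof}
The family of curves $y^{2}=F(x)$, with $F$ a monic separable sextic, has
monodromy group $Sp_{4}(\ZZ)$ \cite{acampo}. By Hilbert's irreducibility
theorem there is such a curve over $\QQ$, with Jacobian $J$, for which the
Galois group of $\QQ(J[2d])$ contains
$Sp_{4}(\FF_{2})\times Sp_{4}(\ZZ/d)$. The sextic then has Galois group
$\mathfrak{S}_{6}=Sp_{4}(\FF_{2})$. By Zarhin's theorem \cite{zarhin} this
implies $\operatorname{End}(\ol J)=\ZZ$. So $\NS(\ol J)$ is generated by
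the principal polarization $\vartheta$.

Let $k$ be the fixed field of $\Alt\times\{1\}$. Choose a point
$x\in J(k)$ of order $d$, and put $A=J/\langle x\rangle$. Then
$A[2]\cong J[2]$. Cyclic groups are isotropic for the commutator pairing,
so $j\vartheta$ descends to $\ol A$ exactly when $jx=0$. The generator of
$\NS(\ol A)$ thus pulls back to $d\vartheta$, and its square is
$2d^{2}/d=2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be an integer exceeding $M_{0},M(2),\dots,M(n)$. Take $d$ from
Proposition~\ref{prop:nosmall}, and take $k$ and $A$ from
Lemma~\ref{lem:exist}. Suppose there is a dominant rational map
$A\dashrightarrow\PP^{2}$ over $k$ of degree at most $n$. Choose a maximal
chain of fields
\[
k(A)=F_{0}\supsetneq F_{1}\supsetneq\dots\supsetneq F_{s}=k(\PP^{2}).
\]
The field $F_{0}$ is the function field of a surface in $\cC$, and $F_{s}$
is not. So for some $i$ we have $F_{i}=k(X)$ with $X\in\cC$, while
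$F_{i+1}$ is not of this form.

The extension $F_{i}/F_{i+1}$ defines a primitive map of degree at most
$n$. Its Galois closure dominates $\ol X$, so it has nonnegative Kodaira
dimension. By Theorem~\ref{thm:small} or Proposition~\ref{prop:closed},
there is a nonzero $h\in\Lambda(X)$ with $0\le h^{2}\le M$. Since
$[F_{0}:F_{i}]\le n$, this contradicts Proposition~\ref{prop:nosmall}.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. As in \cite{chen}, we
construct maps from the Kummer surface by representing integers by a
quadratic form. The new constraint is that only invariant classes may be
used.

\subsection{Linear systems}

Let $X$ be the Kummer surface of $A$ over $k$. Its exceptional curves
$E_{x}$ are indexed by $x\in A[2]$, and $E_{0}\cong\PP^{1}_{k}$. Clearly
$\irr_{k}A\le2\irr_{k}X$.

\begin{lem}\label{lem:linear}
If $\Lambda(X)$ contains a class of square $2m>0$, then $\irr_{k}X\le2m$.
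If $m=2$, then $\irr_{k}X\le3$.
\end{lem}

\begin{proof}
Change the sign of the class if necessary, and replace it by its unique
nef Weyl translate $D$. This is again invariant. Since
$X(k)\ne\varnothing$, it is the class of a line bundle over $k$. By
Saint-Donat's theorem \cite{sd}, \cite[Ch.~2]{huy}, either $|D|$ is base
point free, or its moving part is composed with an elliptic pencil and
its fixed part is a section of that pencil.

In the second case $X$ is an elliptic surface with a section over
$\PP^{1}_{k}$, so $\irr_{k}X\le2$. In the first case three general
sections define a morphism of degree $2m$ to $\PP^{2}$.

Suppose finally that $m=2$ and $|D|$ is base point free. Then $X$ is
birational to a quartic with rational double points, or it maps with
degree two to a quadric. The quartic has a rational point, and projection
from it has degree at most three. The quadric is rational over $k$, since
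its resolution has a rational point by the Lang--Nishimura lemma.
\end{proof}

The polarization induces a class $\lambda\in\Lambda(X)$ with
$\lambda^{2}=4d$, orthogonal to all the $E_{x}$. Also
$\frac12\sum_{x}E_{x}\in\Lambda(X)$. Let $y$ be an integer, and let $a,b$
be both in $\ZZ$ or both in $\frac12+\ZZ$. Then
\begin{equation}\label{eq:class}
y\lambda-aE_{0}-b\sum_{x\ne0}E_{x}
\end{equation}
is an invariant class of square $2\Phi_{d}(y,a+b\sqrt{-15})$, where
$\Phi_{d}$ is the form \eqref{eq:ternary}.

\subsection{Representing integers}

Let $\mathfrak{o}$ be the ring of integers of $\QQ(\sqrt{-15})$. The norm
form of $\mathfrak{o}\otimes\ZZ_{p}$ takes every value when $p=2$, every
unit value when $p\nmid15$, and every square value for all $p$.

\begin{lem}\label{lem:genus}
An integer which is represented by $\Phi_{d}$ over every $\ZZ_{p}$ is
represented by $\Phi_{d}$ over $\ZZ$.
\end{lem}

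\begin{proof}
It suffices to show that $\Phi_{d}$ is alone in its genus. The form is
indefinite of rank three, so its class is its spinor genus
\cite[104:5]{omeara}. If the genus had more than one spinor genus, there
would be a real quadratic field whose local character at each prime $p$
is trivial on the spinor norms of all rotations of
$\Phi_{d}\otimes\ZZ_{p}$ \cite[102:7]{omeara}.

Multiplication of $\alpha$ by $z/\ol z$ is a rotation with spinor norm
$\Nm(z)$. It preserves the lattice if $z$ is a unit of
$\mathfrak{o}\otimes\ZZ_{p}$, and also if $z=\sqrt{-15}$. The units show
that the field is unramified outside $15$, so it is $\QQ(\sqrt5)$. But $3$
is inert in this field, so the local character at $3$ is nontrivial on
$\Nm(\sqrt{-15})=15$. Hence there is only one spinor genus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(a) For $p\ne3$ the number $-1$ is a norm from
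$\mathfrak{o}\otimes\ZZ_{p}$. If $3\nmid d$, the binary form
$2dy^{2}-a^{2}$ represents every unit of $\ZZ_{3}$. By
Lemma~\ref{lem:genus}, $\Phi_{d}$ represents $1$. Now apply
Lemma~\ref{lem:linear}.

(b) The number $-m$ is a square in $\ZZ_{3}$ and in $\ZZ_{5}$. So it is a
local norm at every prime, except possibly at odd primes dividing $m$. At
such a prime $2d-m$ is a unit, and hence a norm. Thus $\Phi_{d}$
represents $m$ everywhere locally, and we conclude as before.

(c) Suppose $A[2]-\{0\}$ is the union of two $\Gamma$-stable sets of sizes
$r$ and $15-r$, with $0<r<15$. In \eqref{eq:class} we may give these sets
different coefficients $b$ and $b'$, with $b-b'\in\ZZ$. Half the square of
the class is then the indefinite quaternary form
\[
2dy^{2}-a^{2}-rb^{2}-(15-r)b'^{2}.
\]
Such a form represents every nonzero integer that it represents over all
$\ZZ_{p}$ \cite[Ch.~9, Theorem~1.5]{cassels}.

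If $3\nmid r$, it represents $1$: use $a^{2}+rb^{2}$ at $p=3$ and the norm
form at all other primes. If $3\mid r$, then $5\nmid r$, and it represents
$2$: use $a^{2}+rb^{2}$ at $p=5$ and the norm form at all other primes.
Lemma~\ref{lem:linear} gives $\irr_{k}X\le3$ in both cases.

Finally let $k$ be a local field, so that $\Gamma$ is prosolvable. Every
abelian surface has a primitive polarization over $k$, and this gives a
nonzero invariant alternating form on $A[2]$. If $\Gamma$ were transitive
on $A[2]-\{0\}$, the form would be nondegenerate. The image of $\Gamma$
would then be a solvable subgroup of $Sp_{4}(\FF_{2})=\mathfrak{S}_{6}$ of
order divisible by $15$. A Hall $\{3,5\}$-subgroup of it has order $15$ or
$45$, so it is abelian and contains an element of order $15$. There is no
such element in $\mathfrak{S}_{6}$.
\end{proof}

\section{Summary}

A rational map of bounded degree from our abelian surface to the plane
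factors into primitive steps. By Theorem~\ref{thm:small} and
Proposition~\ref{prop:closed}, the first step that leaves the class $\cC$
produces an invariant divisor class of bounded nonnegative square.
Proposition~\ref{prop:nosmall} excludes such a class for a suitable
polarization degree. So the degree of irrationality of abelian surfaces
over number fields is unbounded. Over a local field there is always an
extra orbit of points of order two, and the degree of irrationality is at
most six.

The number field in Theorem~\ref{thm:main} depends on $n$, and we do not
decide what happens over one fixed number field. By
Theorem~\ref{thm:upper}(b), unboundedness over such a field would require
abelian surfaces over it whose minimal polarization degrees have
arbitrarily many prime factors.

\end{document}
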